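\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ben}{\begin{enumerate}[\bf (1)]}
\newcommand{\een}{\end{enumerate}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sto}{\rightsquigarrow}
\newcommand{\sB}{\mathsf B}
\newcommand{\sK}{\mathsf K}
\newcommand{\sM}{\mathsf M}

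\begin{document}
\title{The thermodynamic limit of two-time measurement entropy production:
all temperatures, ergodicity, and the critical resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.} We determine when the modular formula for two-time
measurement entropy production is the thermodynamic limit of the finite volume protocol.
For open quantum spin systems with ergodic reservoirs this is so at all temperatures, for
all normal initial states, and for every scheme in which the equilibrium time correlations
converge. Ergodicity is necessary for this statement, and the formula gives the wrong
limit for the transverse field Ising chain. For finite range interactions and restricted
KMS states, the formula is recovered without ergodicity if the measurement error vanishes
no faster than the inverse size of the system. This rate is optimal.}

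\tableofcontents

\section{Introduction}

Consider a $C^\ast$-dynamical system $(\cO,\tau)$ with a reference state $\omega$ which is
$(\varsigma,-1)$-KMS for a $C^\ast$-dynamics $\varsigma$, its modular group. Write $\cN$
for the set of $\omega$-normal states. To $\nu\in\cN$ and $t\in\rr$, Benoist, Bruneau,
Jak\v si\'c, Panati and Pillet~\cite{Note} attach the probability measure $Q_{\nu,t}$
given in terms of the Connes cocycle by
\begin{equation}
\int_\rr\e^{-\ii\theta s}\,\dd Q_{\nu,t}(s)=\lim_{R\to\infty}\frac1R\int_0^R
\nu\left(\varsigma^r\left([D(\omega\circ\tau^{-t}):D\omega]_{\ii\theta}\right)\right)\dd r.
\label{modular}
\end{equation}
For a finite system initially in the state $\nu$, this is the law of the increment of
$-\log\omega$ between two projective measurements separated by the time $t$, the
{\sl two-time measurement entropy production} (2TMEP). The average over $r$ expresses the
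decoherence caused by the first measurement. For an infinite system \eqref{modular} is a
definition. To justify it one has to exchange the limit $R\to\infty$ with the
thermodynamic limit (TDL). The difficulty is absent when $\nu=\omega$;
see~\cite[Chapter~5]{JOPP}.

The case $\nu\neq\omega$ was taken up by the same authors in~\cite{TDL}, for free Fermi
reservoirs and for Ruelle's {\sl Open Quantum Spin Systems} (OQ2S)~\cite{Ruelle}. Their
result for OQ2S, \cite[Theorem~3.3]{TDL}, has four hypotheses: the temperatures are high,
the reservoirs are ergodic, the finite volume reference states are the restrictions of
$\omega$, and $\nu$ is majorized by a multiple of $\omega$. Section~3.4 of~\cite{TDL}
leaves open the case of arbitrary temperatures, the case of local Gibbs states, the case of
a first measurement made after the finite system has evolved for some time, and the role of
ergodicity. We know of no later progress on these questions; for the subsequent
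development of the theory see~\cite{EF2,Review}. We answer them as follows.
\begin{enumerate}[(a)]
\item With ergodic reservoirs, \eqref{modular} is the TDL of the 2TMEP at all temperatures
and for all normal states, time-evolved or not. This holds for restricted KMS states, for
local Gibbs states converging to $\omega$, and for any other scheme in which the two-point
time correlations converge (Theorem~\ref{thm-erg}(1)).
\item Conversely, for every non-ergodic reservoir with non-trivial dynamics the TDL fails
in some such scheme (Theorem~\ref{thm-erg}(2)). For the transverse field Ising chain it
fails in both standard schemes, at every temperature (Theorem~\ref{thm-ising}).
\item Suppose that the measurements have a Gaussian error $\epsilon\to0$, and that the
reservoirs have finite range interactions and are cut off at distance $L$. Then
\eqref{modular} is the TDL {\sl without any ergodicity assumption} as soon as
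$\liminf\epsilon L>0$. This holds for restricted KMS states in any dimension, and for
local Gibbs states when the surface energies are bounded (Theorem~\ref{thm-res}). Every
sequence of errors with $\liminf\epsilon L=0$ fails for some nearest neighbor chain
(Theorem~\ref{thm-ising}(3)).
\end{enumerate}

These results rest on a necessary and sufficient condition for the TDL in an abstract
setting, Theorem~\ref{thm-abs}. Its sufficiency part develops the argument
of~\cite[Theorem~2.3]{TDL}, which compares the atoms at zero of spectral measures. The
analytic continuations responsible for the high temperature hypothesis in~\cite{TDL} are
not needed. We use instead a unitary factorization of the cocycle, which already occurs in
the proof of~\cite[Lemma~2.4]{TDL}, a smoothing argument familiar from the theory of
ultraproducts~\cite{AH}, and Le~Cam's notion of contiguity~\cite{LeCam}. Gaussian two-time
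measurements were studied for finite systems in~\cite{WVT,TH}. Lieb--Robinson bounds were
applied to almost conserved quantities in~\cite{IP}. Our Ising example uses the well-known
Majorana edge mode~\cite{Kitaev,Fendley}; a related failure of finite volume time averages
is discussed in~\cite{Fagotti}.

Section~\ref{sec-abs} contains the abstract scheme, Section~\ref{sec-spin} its application
to OQ2S, and Section~\ref{sec-ising} the counterexamples. Each result is proved where it is
stated. The scope of the results is discussed in Sections~\ref{sec-rem1} and~\ref{sec-rem2}.

\section{An abstract TDL criterion}
\label{sec-abs}

\subsection{The scheme}

\noindent{\bf The infinite system.} Let $\cO_1\subseteq\cO_2\subseteq\cdots$ be finite
dimensional $C^\ast$-subalgebras of $\cO$ which contain the unit and have dense union
$\cO_\loc$. We assume that the GNS representation of $\omega$ is faithful and identify
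$\cO$ with its image. The GNS vector $\Omega$ is cyclic and separating for $\fM=\cO''$.
Let $\Delta$ and $J$ be the modular operator and conjugation, $\cL=\log\Delta$, and $P$ the
orthogonal projection onto $\ker\cL$. The spectral measure of $\cL$ for $A\Omega$ is
denoted by $\mu_A$, and $\fM_\omega$ is the algebra of $\varsigma$-invariant elements of
$\fM$.

The dynamics $\tau$ is the perturbation, by a self-adjoint $V\in\cO$, of a
$C^\ast$-dynamics $\tau_\fr$ which preserves $\omega$. Thus
$\tau^t=\Gamma_t\tau_\fr^t(\,\cdot\,)\Gamma_t^\ast$ with the unitaries
\begin{equation}
\Gamma_t=\one+\sum_{k\ge1}(\ii t)^k\int_{0\le s_1\le\cdots\le s_k\le1}
\tau_\fr^{ts_1}(V)\cdots\tau_\fr^{ts_k}(V)\,\dd s_1\cdots\dd s_k;
\label{dyson}
\end{equation}
see~\cite[Section~5.4.1]{BR}. Since $\omega\circ\tau^{-t}=\omega(\Gamma_t^\ast\,\cdot\,\Gamma_t)$,
the cocycle in~\eqref{modular} is
\begin{equation}
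C_t(\theta)=\Gamma_t\,\varsigma^\theta(\Gamma_t^\ast).
\label{cocycle}
\end{equation}
For $\epsilon>0$ set
\[
E^\epsilon(A)=\epsilon\sqrt{2/\pi}\int_\rr\e^{-2\epsilon^2r^2}\varsigma^r(A)\,\dd r,
\qquad f_\epsilon(x)=\e^{-x^2/8\epsilon^2},
\]
so that $E^\epsilon(A)\Omega=f_\epsilon(\cL)A\Omega$, and let $f_0$ be the indicator function
of $\{0\}$. A bounded net $X_i$ in $\fM$ converges strongly as soon as $X_i\Omega$
converges. Hence $E^\epsilon(A)$ converges strongly, as $\epsilon\downarrow0$, to the element
$E^0(A)\in\fM_\omega$ with $E^0(A)\Omega=PA\Omega$. So do the Ces\`aro means of
$\varsigma^r(A)$, and the right-hand side of~\eqref{modular} equals $\nu(E^0(C_t(\theta)))$.

\medskip\noindent{\bf The finite systems.} Each $\cO_n$ carries a faithful state
$\omega_n$, identified with its density matrix, a $C^\ast$-dynamics $\tau_{\fr,n}$ which
preserves $\omega_n$, and a self-adjoint $V_n\in\cO_n$. We always assume
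$\|V_n-V\|\to0$. These data define $\varsigma_n$, $\tau_n$, $\Gamma_{n,t}$, $C_{n,t}$,
$\mu_{n,A}$ and $E_n^\epsilon$ as above. The map $E_n^\epsilon$ contracts the operator norm.
For the inner product $\langle A,B\rangle_n=\omega_n(A^\ast B)$ it is a self-adjoint
operator between $0$ and $1$. Our basic assumption is the convergence of correlation
functions.

\begin{quote}{\bf (CF)} For all $A,B\in\cO_\loc$ and $r\in\rr$,
\[
\omega_n(A\varsigma_n^r(B))\to\omega(A\varsigma^r(B)),\qquad
\omega_n(A\tau_{\fr,n}^r(B))\to\omega(A\tau_\fr^r(B)).
\]
\end{quote}

\noindent{\bf The measurements.} A measurement of $-\log\omega_n$ with resolution
$\epsilon>0$ has the Kraus operators
\[
M_x=(2\pi\epsilon^2)^{-1/4}\e^{-(x+\log\omega_n)^2/4\epsilon^2},\qquad x\in\rr.
\]
If the initial state is $\nu_n$, the outcomes $x,y$ of two such measurements separated by
the time $t$ have the joint density $\nu_n(M_x\tau_n^t(M_y^2)M_x)$. Let $Q^\epsilon_{\nu_n,t}$
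be the law of $y-x$. The law for projective measurements, which is the one considered
in~\cite{Note,TDL}, is denoted by $Q^0_{\nu_n,t}$. For all $\epsilon\ge0$,
\begin{equation}
\int_\rr\e^{-\ii\theta s}\,\dd Q^\epsilon_{\nu_n,t}(s)
=\e^{-\epsilon^2\theta^2}\,\nu_n\circ E_n^\epsilon\circ\varsigma_n^{-\theta/2}(C_{n,t}(\theta)).
\label{char}
\end{equation}
For $\epsilon=0$ this is~\eqref{modular}. For $\epsilon>0$, let $p_a$ be the eigenprojection
of $-\log\omega_n$ for the eigenvalue $a$. Gaussian integration gives
$\int\e^{-\ii\theta y}M_y^2\,\dd y=\e^{-\epsilon^2\theta^2/2}\omega_n^{\ii\theta}$ and
\[
\int_\rr\e^{\ii\theta x}M_xp_aXp_bM_x\,\dd x
=\e^{-\epsilon^2\theta^2/2}\e^{\ii\theta(a+b)/2}f_\epsilon(a-b)\,p_aXp_b.
\]
To get~\eqref{char}, take $X=\tau_n^t(\omega_n^{\ii\theta})=C_{n,t}(\theta)\omega_n^{\ii\theta}$
and note that $\varsigma_n^r$ acts on $p_a\cO_np_b$ as multiplication by $\e^{-\ii r(a-b)}$.

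\subsection{TDL of cocycles and initial states}

Assumption (CF) is in force for the rest of Section~\ref{sec-abs}. Extend each $\omega_n$
to a state on $\cO$ and set $\|A\|_n=\omega_n(A^\ast A)^{1/2}$. By (CF) and density,
$\omega_n(A)\to\omega(A)$ and $\|A\|_n\to\|A\Omega\|$ for all $A\in\cO$. For $A_n\in\cO_n$
and $A\in\cO$ we write
\[
A_n\sto A\qquad\text{if}\qquad\sup_n\|A_n\|<\infty\quad\text{and}\quad\|A_n-A\|_n\to0.
\]

\begin{lemma}\label{lem-calc}
Suppose that $A_n\sto A$ and $B_n\sto B$. Then, for all $r,t,\theta\in\rr$ and $\epsilon>0$:
\ben
\item $\varsigma_n^r(A_n)\sto\varsigma^r(A)$, $\tau_{\fr,n}^r(A_n)\sto\tau_\fr^r(A)$,
$E_n^\epsilon(A_n)\sto E^\epsilon(A)$, and $\mu_{n,A_n}\to\mu_A$ weakly.
\item $A_nB_n\sto AB$.
\item $\tau_n^t(A_n)\sto\tau^t(A)$ and $C_{n,t}(\theta)\sto C_t(\theta)$.
\een
\end{lemma}

\begin{proof}
{\bf (1)} By density, (CF) holds for arbitrary first arguments in $\cO$. Expanding the
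square gives $\|\varsigma_n^r(A')-\varsigma^r(A')\|_n\to0$ for $A'\in\cO_\loc$. Since
$\varsigma_n^r$ preserves $\|\cdot\|_n$ on $\cO_n$,
\[
\limsup_n\|\varsigma_n^r(A_n)-\varsigma^r(A)\|_n\le2\|A-A'\|,
\]
which is arbitrarily small. The same argument applies to $\tau_\fr$. The last two claims
follow from dominated convergence and from L\'evy's continuity theorem.

{\bf (2)} First let $X_n\sto0$. For $X,Y\in\cO_n$, the identity
$XY\omega_n^{1/2}=X\omega_n^{1/2}\varsigma_n^{\ii/2}(Y)$ gives
$\|XY\|_n\le\|X\|_n\|\varsigma_n^{\ii/2}(Y)\|$. A shift of the contour of integration gives
$\|\varsigma_n^{\ii/2}(E_n^\epsilon(B_n))\|\le\e^{\epsilon^2/2}\|B_n\|$. Hence
$\|X_nE_n^\epsilon(B_n)\|_n\to0$ and, by~(1),
\[
\limsup_n\|X_nB_n\|_n\le\sup_n\|X_n\|\;\|(1-f_\epsilon(\cL))B\Omega\|.
\]
Letting $\epsilon\to\infty$ we get $X_nB_n\sto0$. Now choose $A_n'\in\cO_n$ with
$\|A_n'-A\|\to0$ and write
\[
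A_nB_n-AB=(A_n-A_n')B_n+(A_n'-A)B_n+A(B_n-B).
\]

{\bf (3)} Apply (1), (2) and dominated convergence to the series~\eqref{dyson} and to its
adjoint. This gives $\Gamma_{n,t}\sto\Gamma_t$ and $\Gamma_{n,t}^\ast\sto\Gamma_t^\ast$, and
the claims follow from (1), (2) and~\eqref{cocycle}.
\end{proof}

Let $\nu_n,\rho_n$ be states on $\cO_n$. We call $(\nu_n)$ {\sl contiguous} to $(\rho_n)$ if
$\rho_n(X_n^\ast X_n)\to0$ implies $\nu_n(X_n^\ast X_n)\to0$ for every bounded sequence
$X_n\in\cO_n$. This relation is transitive. It implies the existence of a non-decreasing
function $m$, with $m(\eta)\to0$ as $\eta\downarrow0$, such that
\begin{equation}
\|X_n\|\le2,\quad\limsup_n\rho_n(X_n^\ast X_n)^{1/2}\le\eta
\quad\Longrightarrow\quad\limsup_n\nu_n(X_n^\ast X_n)^{1/2}\le m(\eta).
\label{modulus}
\end{equation}
Indeed, otherwise there are $n_1<n_2<\cdots$ and elements $X_{n_k}$ of norm at most $2$
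such that $\rho_{n_k}(X_{n_k}^\ast X_{n_k})\to0$ while $\nu_{n_k}(X_{n_k}^\ast X_{n_k})$ stays
away from zero. Setting the other $X_n$ to zero contradicts contiguity.

We say that $(\nu_n)$ {\sl approximates} $\nu\in\cN$ if it converges to $\nu$ pointwise on
$\cO_\loc$ and is contiguous to $(\omega_n)$. Equivalently,
\begin{equation}
A_n\sto A\quad\Longrightarrow\quad\nu_n(A_n)\to\nu(A).
\label{approx}
\end{equation}
For one direction, compare $A_n$ with a sequence converging to $A$ in norm. For the other,
note that $X_n\sto0$ implies $X_n^\ast X_n\sto0$. In particular, $(\omega_n)$ approximates
$\omega$. We write $\nu^B=\nu(B^\ast\,\cdot\,B)/\nu(B^\ast B)$.

\begin{proposition}\label{prop-states}
Let $\nu\in\cN$.
\ben
\item If $(\nu_n)$ approximates $\nu$, then $(\nu_n\circ\tau_n^s)$ approximates
$\nu\circ\tau^s$. If moreover $B_n\in\cO_n$, $\|B_n-B\|\to0$ and $\nu(B^\ast B)>0$, then
$(\nu_n^{B_n})$ approximates $\nu^B$.
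\item If $(\omega|_{\cO_n})$ is contiguous to $(\omega_n)$, then $(\nu|_{\cO_n})$
approximates $\nu$.
\item There is always a sequence which approximates $\nu$.
\een
\end{proposition}

\begin{proof}
Part (1) follows from~\eqref{approx} and Lemma~\ref{lem-calc}. For (2), a bounded sequence
with $X_n\Omega\to0$ tends to zero strongly, so $(\nu|_{\cO_n})$ is contiguous to
$(\omega|_{\cO_n})$.

For (3), write $\nu=\langle\Psi,\,\cdot\,\Psi\rangle$ and choose $B_k\in\cO_\loc$ with
$B_k\Omega\to\Psi$. Let $k(n)\to\infty$ so slowly that, for large $n$ and all $k,l\le k(n)$,
one has $B_k\in\cO_n$ and $|(\omega_n-\omega)(B_k^\ast B_l)|\le1/k(n)$. Then
$\|B_{k(n)}\|_n\to1$ and $\|B_{k(n)}-B_l\|_n\to\|\Psi-B_l\Omega\|$. If $A_n\sto A$, then
$\omega_n(B_l^\ast A_nB_l)\to\omega(B_l^\ast AB_l)$ for each $l$. By the Cauchy--Schwarz
inequality and the limit $l\to\infty$, the states $\nu_n=\omega_n^{B_{k(n)}}$
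satisfy~\eqref{approx}.
\end{proof}

\subsection{The criterion}

Fix resolutions $\epsilon_n\ge0$ with $\epsilon_n\to0$. Projective measurements correspond to
$\epsilon_n=0$. The next assumption says that the constants of motion of $\varsigma$ survive
the first measurement in finite volume. It does not involve $V$.

\begin{quote}{\bf (CM)} For all $A\in\cO_\loc$,
$\ \liminf_n\|E_n^{\epsilon_n}(A)\|_n\ge\|PA\Omega\|$.
\end{quote}

\begin{theorem}\label{thm-abs}
Suppose that {\rm (CF)} holds.
\ben
\item If {\rm (CM)} holds and $(\nu_n)$ approximates $\nu\in\cN$, then for all $t\in\rr$
\begin{equation}
\lim_nQ^{\epsilon_n}_{\nu_n,t}=Q_{\nu,t}\quad\text{weakly}.
\label{tdl}
\end{equation}
\item Let $\cO$ be simple and $\varsigma$ non-trivial. Suppose that~\eqref{tdl} holds for
all $t$, all self-adjoint $V\in\cO_\loc$ (with $V_n=V$ for large $n$), and all states
$\nu_n=\omega_n^B$, $\nu=\omega^B$ with $0\ne B\in\cO_\loc$. Then {\rm (CM)} holds.
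\item There is a sequence $\bar\epsilon_n\to0$ such that {\rm (CM)} holds whenever
$\epsilon_n\ge\bar\epsilon_n$.
\een
\end{theorem}

\begin{proof}
{\bf (1)} We show that
\begin{equation}
A_n\sto A\quad\Longrightarrow\quad\nu_n(E_n^{\epsilon_n}(A_n))\to\nu(E^0(A)).
\label{deco}
\end{equation}
We may assume $\|A_n\|\le1$. Approximating $A$ by local elements, we get from (CM) that
$\liminf_n\|E_n^{\epsilon_n}(A_n)\|_n\ge\|PA\Omega\|$. Fix $\epsilon>0$. For large $n$ we have
$0\le f_{\epsilon_n}\le f_\epsilon$, hence
$(f_\epsilon-f_{\epsilon_n})^2\le f_\epsilon^2-f_{\epsilon_n}^2$. Integrating against
$\mu_{n,A_n}$ and using Lemma~\ref{lem-calc}(1), we obtain
\[
\limsup_n\|E_n^\epsilon(A_n)-E_n^{\epsilon_n}(A_n)\|_n^2
\le\|f_\epsilon(\cL)A\Omega\|^2-\|PA\Omega\|^2=:\eta_\epsilon^2.
\]
Since $E_n^\epsilon(A_n)\sto E^\epsilon(A)$, relations~\eqref{modulus} and~\eqref{approx} give
\[
\limsup_n|\nu_n(E_n^{\epsilon_n}(A_n))-\nu(E^\epsilon(A))|\le m(\eta_\epsilon).
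\]
As $\epsilon\downarrow0$ we have $\eta_\epsilon\to0$ and, $\nu$ being normal,
$\nu(E^\epsilon(A))\to\nu(E^0(A))$. This proves~\eqref{deco}. Apply it to
$A_n=\varsigma_n^{-\theta/2}(C_{n,t}(\theta))$. Since $E^0\circ\varsigma^{-\theta/2}=E^0$, the
characteristic functions~\eqref{char} converge to~\eqref{modular}, which gives~\eqref{tdl}.

{\bf (2)} We first note that every bounded $\varsigma$-invariant linear functional $\chi$ on
$\cO$ satisfies
\begin{equation}
\lim_{t\to0}t^{-2}\chi(C_t(\theta)-\one)=\chi\left(V(\varsigma^\theta(V)-V)\right).
\label{small}
\end{equation}
Indeed, $N=\Gamma_t-\one$ satisfies $N+N^\ast=-NN^\ast$. Thus
$\chi(C_t(\theta)-\one)=\chi(N(\varsigma^\theta(N^\ast)-N^\ast))$, and $N/t\to\ii V$.

Fix $B\in\cO_\loc$ and set $\psi_n(X)=\langle B,E_n^{\epsilon_n}(X)\rangle_n$. It suffices to
prove $\psi_n(A)\to\langle B\Omega,PA\Omega\rangle$ for local $A$, since the Cauchy--Schwarz
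inequality and the density of $\cO_\loc\Omega$ then give (CM). Consider a subsequence along
which $\psi_n$ converges pointwise on $\cO_\loc$. Since $|\psi_n(X)|\le\|B\|\|X\|_n$, there is a
vector $\Psi$ such that, along this subsequence, $\psi_n(X_n)\to\langle\Psi,X\Omega\rangle$
whenever $X_n\sto X$. The bound $|\e^{\ii rx}-1|f_{\epsilon_n}(x)\le2|r|\epsilon_n$ shows that
the limit functional is $\varsigma$-invariant, so $P\Psi=\Psi$. We have to show that
$\Xi=\Psi-PB\Omega\in\ker\cL$ vanishes.

Let $\chi=\langle\Xi,\,\cdot\,\Omega\rangle$. The hypothesis, \eqref{char}, and polarization in
$B$ give
\[
\psi_n\left(\varsigma_n^{-\theta/2}(C_{n,t}(\theta))\right)\to\langle B\Omega,PC_t(\theta)\Omega\rangle.
\]
Hence $\chi(C_t(\theta))=0$ for all $t,\theta$ and all local $V$. In particular
$\chi(\one)=0$. By~\eqref{small}, $\chi(V\varsigma^\theta(V))$ does not depend on $\theta$.
By polarization, bilinearity and density, neither does
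\[
\chi(X\varsigma^\theta(Y))+\chi(Y\varsigma^\theta(X))
=\langle X^\ast\Xi,\e^{\ii\theta\cL}Y\Omega\rangle+\langle Y^\ast\Xi,\e^{\ii\theta\cL}X\Omega\rangle
\]
for any $X,Y\in\cO$. Let $P_\pm$ be the spectral projections of $\cL$ for the two open
half-lines. Uniqueness of the Fourier transform gives
$\langle X^\ast\Xi,P_\pm Y\Omega\rangle=-\langle Y^\ast\Xi,P_\pm X\Omega\rangle$. Replacing $Y$ by
$\varsigma^r(Y)$, we get
\[
\langle X^\ast\Xi,\e^{\ii r\cL}P_\pm Y\Omega\rangle=-\langle Y^\ast\Xi,\e^{-\ii r\cL}P_\pm X\Omega\rangle.
\]
The two sides are Fourier transforms of measures carried by opposite open half-lines, so
both vanish. Therefore $\cO\Xi\subseteq\ker\cL$, and $\varsigma^\theta(X)-X$ vanishes on
$\cO\Xi$ for all $X$ and $\theta$. If $\Xi\ne0$, the representation of the simple algebra
$\cO$ on the closure of $\cO\Xi$ is faithful, and $\varsigma$ is trivial. Hence $\Xi=0$.

{\bf (3)} Let $(A_l)$ be dense in $\cO_\loc$. For fixed $k$ and $l$,
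$\lim_n\|E_n^{1/k}(A_l)\|_n\ge\|PA_l\Omega\|$. Let $k(n)\to\infty$ so slowly that
$\|E_n^{1/k(n)}(A_l)\|_n\ge\|PA_l\Omega\|-1/k(n)$ for $l\le k(n)$ and large $n$. Since
$\|E_n^\epsilon(A)\|_n$ is non-decreasing in $\epsilon$, we can take $\bar\epsilon_n=1/k(n)$.
\end{proof}

Two lemmas will serve to check (CM).

\begin{lemma}\label{lem-cm}
Suppose that for every self-adjoint $X\in\fM_\omega$ with $\|X\|\le1$ there are
$A_k\in\cO_\loc$ such that $A_k\Omega\to X\Omega$ and
$\lim_k\limsup_n\|A_k-E_n^{\epsilon_n}(A_k)\|_n=0$. Then {\rm (CM)} holds.
\end{lemma}

\begin{proof}
By linearity such $A_k$ exist for $X=E^0(A)$, where $A\in\cO_\loc$. Since $E_n^{\epsilon_n}$ is
self-adjoint,
\[
|\langle A_k,A\rangle_n|\le\|A_k\|_n\|E_n^{\epsilon_n}(A)\|_n+\|A_k-E_n^{\epsilon_n}(A_k)\|_n\|A\|.
\]
Letting $n\to\infty$ and then $k\to\infty$ gives
$\|PA\Omega\|^2\le\|PA\Omega\|\liminf_n\|E_n^{\epsilon_n}(A)\|_n$.
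\end{proof}

For self-adjoint $Y\in\cO$ define the seminorm
\[
q(Y)=\sup\{|\omega([Z,Y])|:Z=Z^\ast\in\cO,\ \omega(Z^2)\le1\},
\]
and define $q_n$ in the same way from $(\cO_n,\omega_n)$. The square of $q_n$ is the quantum
Fisher information~\cite{BC}. If $\omega_n=\omega|_{\cO_n}$, then clearly $q_n\le q$ on $\cO_n$.

\begin{lemma}\label{lem-fisher}
\ben
\item $q(Y)\le2\|Y\|$, and $q(Y)\le\|\cL Y\Omega\|$ if $Y\Omega$ is in the domain of $\cL$.
\item $q_n(Y)^2=4\int\tanh^2(x/2)\,\dd\mu_{n,Y}(x)$, and
$\|Y-E_n^\epsilon(Y)\|_n\le q_n(Y)/\epsilon$ for $0<\epsilon\le1$.
\een
\end{lemma}

\begin{proof}
For self-adjoint $Y$ we have $\Delta^{1/2}Y\Omega=JY\Omega$. Hence, for self-adjoint $Y,Z$,
\[
\omega([Z,Y])=-\langle(1+\Delta)^{1/2}Z\Omega,\tanh(\cL/2)(1+\Delta)^{1/2}Y\Omega\rangle.
\]
Since $J\cL J=-\cL$, we also have
$\|g(\cL)(1+\Delta)^{1/2}Y\Omega\|^2=2\|g(\cL)Y\Omega\|^2$ for bounded real $g$ with $g^2$
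even. The Cauchy--Schwarz inequality gives $q(Y)\le2\|\tanh(\cL/2)Y\Omega\|$, and (1)
follows. In finite dimension, $Z\Omega=\ii\tanh(\cL/2)Y\Omega$ defines a self-adjoint $Z$ for
which the Cauchy--Schwarz inequality is an equality. This gives the formula in~(2). The
estimate follows from
$1-f_\epsilon(x)\le\min(1,|x|/2\epsilon)\le2\epsilon^{-1}|\tanh(x/2)|$.
\end{proof}

\section{Open Quantum Spin Systems}
\label{sec-spin}

\subsection{The OQ2S setting}

The set of sites is $G=S\sqcup R_1\sqcup\cdots\sqcup R_M$, with $S$ finite and non-empty and
each $R_j$ countably infinite. All sites carry the same finite dimensional Hilbert space.
We write $\cO_X$ for the spin algebra over $X\subseteq G$ and set $\cO=\cO_G$. These algebras
are simple. The reservoir $R_j$ has an interaction $\Phi_j$, which assigns a self-adjoint
$\Phi_j(X)\in\cO_X$ to each finite $X\subset R_j$. As in~\cite{TDL}, we assume throughout:

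\begin{quote}{\bf (SR)} For some $\lambda>0$ and all $j$,
$\ \sup_x\sum_{X\ni x}\|\Phi_j(X)\|\e^{\lambda|X|}<\infty$.
\end{quote}

Set $H_\Lambda(\Phi_j)=\sum_{X\subseteq\Lambda\cap R_j}\Phi_j(X)$. Then $\Phi_j$ generates a
$C^\ast$-dynamics $\tau_{R_j}$ on $\cO_{R_j}$. The local observables form a core of its
generator, which is given on them by $\lim_\Lambda\ii[H_\Lambda(\Phi_j),\,\cdot\,]$
\cite[Theorem~6.2.4]{BR}. Fix any $\beta_j>0$ and any $(\tau_{R_j},\beta_j)$-KMS states
$\omega_{R_j}$. The reference state $\omega$ is their product with the tracial state of
$\cO_S$. The dynamics $\tau_\fr$ is the product of the $\tau_{R_j}$ with the dynamics of a
Hamiltonian $H_S\in\cO_S$, and $\varsigma^r=\mathrm{id}\otimes\bigotimes_j\tau_{R_j}^{-\beta_jr}$.
The coupling $V$ is any self-adjoint element of $\cO$.

A {\sl scheme} consists of finite sets $S\subseteq\Lambda_n\uparrow G$ and self-adjoint
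$K_{j,n}\in\cO_{\Lambda_n\cap R_j}$. Let $\tau_{j,n}$ be the dynamics of $K_{j,n}$ and
$\omega_{j,n}$ its Gibbs state at inverse temperature $\beta_j$. We set
$\cO_n=\cO_{\Lambda_n}$ and form the products $\omega_n$ and $\tau_{\fr,n}$ as above. The
scheme is {\sl admissible} if
\[
\omega_{j,n}(A\tau_{j,n}^t(B))\to\omega_{R_j}(A\tau_{R_j}^t(B))
\]
for all $j$, $t$ and local $A,B\in\cO_{R_j}$. By factorization, admissibility implies (CF).

There are two standard choices. The {\sl restriction scheme}, used in~\cite[Theorem~3.3]{TDL},
is $K_{j,n}=-\beta_j^{-1}\log(\omega_{R_j}|_{\cO_{\Lambda_n\cap R_j}})$, so that
$\omega_n=\omega|_{\cO_n}$. The {\sl Gibbs scheme} is $K_{j,n}=H_{\Lambda_n}(\Phi_j)$. For the
latter we sometimes assume bounded surface energies, as is the case for finite range
chains cut off at the end of an interval.

\begin{quote}{\bf (BS)} $\sup_{j,n}\|W_{j,n}\|<\infty$, where $W_{j,n}$ is the sum of the
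$\Phi_j(X)$ over all $X$ that meet both $\Lambda_n$ and its complement.
\end{quote}

\begin{proposition}\label{prop-adm}
\ben
\item The restriction scheme is admissible.
\item The Gibbs scheme is admissible whenever $\omega_n\to\omega$ on $\cO_\loc$. This remains
true if one adds to $K_{j,n}$ boundary terms whose commutator with each local observable
tends to zero.
\item Under {\rm (BS)} the Gibbs scheme is admissible, and each of the sequences
$(\omega_n)$, $(\omega|_{\cO_n})$ is contiguous to the other.
\een
\end{proposition}

\begin{proof}
{\bf (1)} We use Araki's continuity theorem~\cite[Section~2]{Araki74}, in the form stated
in~\cite[Theorem~2.2(2)]{TDL}: if $\Delta_n$ is the modular operator of the restriction of a
modular state to $\cO_n$, acting on $\cO_n\Omega$ and extended by the identity, then
$\Delta_n^{\ii r}\to\Delta^{\ii r}$ strongly. Applied to $\omega_{R_j}$, it gives the
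convergence of $\omega_{j,n}(A\tau_{j,n}^t(B))=\langle A^\ast\Omega,\Delta_n^{-\ii t/\beta_j}B\Omega\rangle$.

{\bf (2)} The derivations $\ii[K_{j,n},\,\cdot\,]$ converge on a core to the generator of
$\tau_{R_j}$. By the Trotter--Kato theorem, $\tau_{j,n}^t(B)\to\tau_{R_j}^t(B)$ in norm.

{\bf (3)} Under (BS) the KMS states are unique~\cite[Theorem~6.2.47]{BR}. Limit points of
local Gibbs states are KMS, so $\omega_n\to\omega$ and (2) applies. By the Araki--Gibbs
condition (see~\cite[Theorem~3.2]{TDL}), $\omega_{j,n}$ is the restriction of the Araki
perturbation of $\omega_{R_j}$ by $\beta_jW_{j,n}$. The relative entropy $D\ge0$ between
$\omega_{R_j}$ and this perturbation is at most $2\beta_j\|W_{j,n}\|$, in either
order~\cite[Theorem~5.1]{DJP}. By monotonicity and additivity, $D(\omega_n\|\omega|_{\cO_n})$
and $D(\omega|_{\cO_n}\|\omega_n)$ are bounded. Bounded relative entropy implies contiguity,
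because monotonicity applied to the measurement $\{X,\one-X\}$, $0\le X\le\one$, gives
\begin{equation}
\nu(X)\log(1/\rho(X))\le D(\nu\|\rho)+\log2.
\label{entropy}
\end{equation}
\end{proof}

\subsection{TDL of 2TMEP and ergodicity}

The ergodicity assumption of~\cite{TDL} is

\begin{quote}{\bf (SE)} For each $j$, the Ces\`aro means of $\nu\circ\tau_{R_j}^t$ converge
weak$^\ast$ to $\omega_{R_j}$ for all $\omega_{R_j}$-normal states $\nu$.
\end{quote}

A reservoir is ergodic iff the kernel of its Liouvillean is spanned by the GNS vector
\cite[Theorems~1.1 and~1.2]{Note}. Since $\omega_{R_j}$ is KMS, the Liouvillean then has no
other eigenvalue~\cite[Theorem~1.2]{JP}.

\begin{theorem}\label{thm-erg}
Let $\beta_1,\ldots,\beta_M>0$ be arbitrary.
\ben
\item Suppose that {\rm (SE)} holds, that the scheme is admissible, and that
$0\le\epsilon_n\to0$. If $(\nu_n)$ approximates $\nu\in\cN$, then for all $s,t\in\rr$
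\begin{equation}
\lim_nQ^{\epsilon_n}_{\nu_n\circ\tau_n^s,\,t}=Q_{\nu\circ\tau^s,\,t}\quad\text{weakly}.
\label{main}
\end{equation}
Every $\nu\in\cN$ has such an approximation. In the restriction scheme, and in the Gibbs
scheme under {\rm (BS)}, one can take $\nu_n=\nu|_{\cO_n}$.
\item Suppose that the reservoir $R_j$ is not ergodic and that $\tau_{R_j}$ is non-trivial.
Then there are an admissible scheme, local elements $V=V^\ast$ and $B\neq0$ of
$\cO_{S\cup R_j}$, and $t\in\rr$ such that $Q^0_{\omega_n^B,t}$ does not converge to
$Q_{\omega^B,t}$.
\een
\end{theorem}

\begin{proof}
{\bf (1)} The operator $\cL$ is a sum of multiples of the reservoir Liouvilleans, acting on
different tensor factors. Each has continuous spectrum on the complement of its GNS vector,
and a convolution with a continuous measure is continuous. Hence $\ker\cL=\cO_S\Omega$, so
that $\fM_\omega=\cO_S$ and $E^0=\mathrm{id}\otimes\bigotimes_j\omega_{R_j}$. Every $X\in\cO_S$
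is fixed by $E_n^{\epsilon_n}$. Lemma~\ref{lem-cm} with $A_k=X$ gives (CM). The statement now
follows from Theorem~\ref{thm-abs}(1) and Propositions~\ref{prop-states} and~\ref{prop-adm}.

{\bf (2)} For $V,B\in\cO_{S\cup R_j}$ the other reservoirs do not affect the laws. By
Theorem~\ref{thm-abs}(2), applied to $\cO_{S\cup R_j}$, it suffices to find an admissible
scheme for $R_j$ which violates (CM) with $\epsilon_n=0$.

Identify $R_j$ with $\nn=\{1,2,\ldots\}$ and let $K_n'$ be the Hamiltonian of the restriction
scheme on $[1,n]$. Take $\Lambda_n\cap R_j=[1,2n]$, regard its algebra as
$\cO_{[1,n]}\otimes\cO_{[1,n]}$, and set
\[
K_{j,n}=K_n'\otimes\one+\one\otimes K_n'+\kappa_nF_n,
\]
where $F_n$ is the flip of the two factors. Choose $0<\kappa_n\le1/n$ such that distinct
eigenvalues of $K_n'\otimes\one+\one\otimes K_n'$ are more than $2\kappa_n$ apart. The last
term changes the Gibbs state, and the dynamics at fixed time, by $O(\kappa_n)$ in norm. So
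the scheme is admissible.

As $R_j$ is not ergodic, there is a local $A\in\cO_{R_j}$ with $\omega(A)=0$ and
$PA\Omega\ne0$. Let $A_n$ be the time average of $A$ under $K_n'$. Then $\omega(A_n)=0$.
Lemma~\ref{lem-calc}(1) for the restriction scheme and the Portmanteau theorem give
$\limsup_n\omega(A_n^\ast A_n)\le\|PA\Omega\|^2$. The eigenspaces of $K_{j,n}$ are the joint
eigenspaces of the commuting operators $K_n'\otimes\one+\one\otimes K_n'$ and $F_n$. Hence
$E_n^0(A)=\frac12(A_n\otimes\one+\one\otimes A_n)$ and
\[
\limsup_n\|E_n^0(A)\|_n^2=\tfrac12\limsup_n\omega(A_n^\ast A_n)\le\tfrac12\|PA\Omega\|^2.\qedhere
\]
\end{proof}

\subsection{TDL of 2TMEP without ergodicity}

We now replace (SE) by a finite range condition.

\begin{quote}{\bf (FR)} There are a metric $d$ on $G$ and $r_0<\infty$ such that
$\Phi_j(X)=0$ whenever $\operatorname{diam}X>r_0$.
\end{quote}

The size of the $n$-th system is $L_n=d(S,G\setminus\Lambda_n)$.

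\begin{theorem}\label{thm-res}
Suppose that {\rm (FR)} holds, and consider either the restriction scheme or the Gibbs
scheme under {\rm (BS)}. Suppose that
\[
\epsilon_n\to0,\qquad\liminf_n\epsilon_nL_n>0.
\]
Then~\eqref{main} holds for all $\nu\in\cN$, all $s,t\in\rr$, and every sequence $(\nu_n)$
approximating $\nu$, in particular for $\nu_n=\nu|_{\cO_n}$.
\end{theorem}

\begin{proof}
As before it suffices to prove (CM), and we use Lemma~\ref{lem-cm}.

The group $\varsigma$ is generated by the interaction $\Phi'=-\sum_j\beta_j\Phi_j$. By (SR) and
(FR), there is $v>0$ with
$\sup_x\sum_{X\ni x}\|\Phi'(X)\|\,|X|\,\e^{\operatorname{diam}X}\le v/2$. Under this condition
the Lieb--Robinson bound (\cite{HK}, \cite[Theorem~1]{Hastings}) states that
\[
\|[\varsigma^r(A),B]\|\le2|X|\,\|A\|\|B\|\,\e^{v|r|-d(X,Y)},\qquad A\in\cO_X,\ B\in\cO_Y.
\]
It is uniform in the volume and in $|Y|$, so it holds for the infinite system and arbitrary
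$Y$. Set $T_n=L_n/2v$. Then $L_n\to\infty$, and $\epsilon_nT_n\ge c>0$ for large $n$. For each
local $A$ there is a constant $c_A$ such that
\begin{equation}
\|[\varsigma^r(A),B]\|\le c_A\|B\|\e^{-L_n/2},\qquad|r|\le T_n,
\label{LR}
\end{equation}
for all $B$ supported at distance at least $L_n-r_0$ from $S$.

Let $X=X^\ast\in\fM_\omega$, $\|X\|\le1$, and $\eta>0$. By Kaplansky's density theorem there is
a self-adjoint $A\in\cO_\loc$ with $\|A\|\le1$ and $\|(A-X)\Omega\|\le\eta$. Since $X$ is
invariant,
\begin{equation}
\|(\varsigma^r(A)-A)\Omega\|\le2\eta\qquad\text{for all }r\in\rr.
\label{almost}
\end{equation}
We have to bound $\limsup_n\|A-E_n^{\epsilon_n}(A)\|_n$ by a function of $\eta$ which vanishes
as $\eta\downarrow0$.

\medskip\noindent{\sl The restriction scheme.} Let $Y_n=T_n^{-1}\int_0^{T_n}\varsigma^r(A)\,\dd r$.
By~\eqref{almost},
\[
\|(Y_n-A)\Omega\|\le2\eta,\qquad
\|\cL Y_n\Omega\|=T_n^{-1}\|(\varsigma^{T_n}(A)-A)\Omega\|\le2\eta/T_n.
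\]
Let $Y_n'\in\cO_n$ be the normalized partial trace of $Y_n$ over $G\setminus\Lambda_n$. It is a
norm limit of averages of $UY_nU^\ast$ over unitaries $U$ supported outside $\Lambda_n$, so
\eqref{LR} gives $\|Y_n-Y_n'\|\le c_A\e^{-L_n/2}$. By Lemma~\ref{lem-fisher}(1),
\[
q_n(Y_n')\le q(Y_n')\le2\eta/T_n+2c_A\e^{-L_n/2}.
\]
Since $1-E_n^{\epsilon_n}$ contracts $\|\cdot\|_n$, Lemma~\ref{lem-fisher}(2) gives
\[
\limsup_n\|A-E_n^{\epsilon_n}(A)\|_n
\le\limsup_n\left(\|A-Y_n'\|_n+q_n(Y_n')/\epsilon_n\right)\le2\eta(1+1/c).
\]

\noindent{\sl The Gibbs scheme.} Here $\varsigma_n$ is the restriction to $\cO_n$ of the
perturbation of $\varsigma$ by $W_n=\sum_j\beta_jW_{j,n}$. Duhamel's formula, \eqref{LR} and (BS)
give
\[
\sup_{|r|\le T_n}\|\varsigma_n^r(A)-\varsigma^r(A)\|\le c_A\|W_n\|T_n\e^{-L_n/2}\to0.
\]
Let $\eta_n=\max_{|r|\le T_n}\|\varsigma_n^r(A)-A\|_n$. Since $(\omega_n)$ is contiguous to
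$(\omega|_{\cO_n})$, relations~\eqref{almost} and~\eqref{modulus}, applied at the maximizing
values of $r$, give $\limsup_n\eta_n\le m(2\eta)$. By the group property,
$\|\varsigma_n^r(A)-A\|_n\le\eta_n(1+|r|/T_n)$ for all $r$. The Gaussian defining
$E_n^{\epsilon_n}$ has standard deviation $1/2\epsilon_n$, and therefore
\[
\limsup_n\|A-E_n^{\epsilon_n}(A)\|_n\le m(2\eta)\left(1+\tfrac1{2c}\right).\qedhere
\]
\end{proof}

\subsection{Remarks}
\label{sec-rem1}

\noindent{\bf 1. On the questions raised in~\cite{TDL}.} A net indexed by the finite subsets
of $G$ converges if it converges to the same limit along every sequence
$\Lambda_n\uparrow G$. Hence Theorem~\ref{thm-erg}(1) with $\epsilon_n=0$ contains the TDL
statement of~\cite[Theorem~3.3]{TDL} and removes its high temperature hypothesis, which is
the problem of Remark~3 in~\cite[Section~3.4]{TDL}. For the Gibbs scheme it justifies the
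exchange of limits of Remark~1 there, for contiguous initial states. With $\nu_n=\omega_n$
it gives the conclusion of~\cite[Theorem~2.3(2)]{TDL}, which was out of reach for the
reasons explained in Remark~5 there. We bypass, and do not prove, the convergence of the
analytically continued cocycles.

\medskip\noindent{\bf 2. On effective Hamiltonians.} For the restriction scheme,
Theorem~\ref{thm-res} covers all KMS states, including mixtures of low temperature phases.
No locality property of $\log(\omega|_{\cO_n})$ is used. The Lieb--Robinson bound is applied
only to the infinite system, and the inequality $q_n\le q$ transfers the result to finite
volume.

\medskip\noindent{\bf 3. On unbounded surface energies.} For non-ergodic reservoirs in an
admissible Gibbs scheme without (BS), Theorem~\ref{thm-abs}(3) gives the TDL when
$\epsilon_n\to0$ slowly enough. We obtain no rate in this case.

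\section{The transverse field Ising chain}
\label{sec-ising}

\subsection{The setting}

Take $S=\{0\}$, a single reservoir $R=\nn$ at inverse temperature $\beta>0$, spins $\frac12$
with Pauli matrices $\sigma_x^{(k)}$, and $\Lambda_n=[0,n]$. The interaction is
\[
\Phi(\{x\})=\tfrac12h_x\sigma_x^{(3)},\qquad
\Phi(\{x,x+1\})=\tfrac12\sigma_x^{(1)}\sigma_{x+1}^{(1)},\qquad0<h_x\le1.
\]
Assumptions (SR), (FR) and (BS) hold, with $L_n=n+1$. We recall the solution of this
model~\cite{LSM}. The operators $a_x=\sigma_1^{(3)}\cdots\sigma_{x-1}^{(3)}\sigma_x^{(1)}$ and
$b_x=\sigma_1^{(3)}\cdots\sigma_{x-1}^{(3)}\sigma_x^{(2)}$ are anticommuting self-adjoint
unitaries. For real $f\in\ell^2(\nn)$, the element $a(f)=\sum_xf(x)a_x$ satisfies
$a(f)^2=\|f\|^2$, and likewise $b(f)$. Set
\[
(\sB f)(x)=h_xf(x)-f(x+1),
\]
so that $\|\sB\|\le2$, and let $\sB_n$ be the compression of $\sB$ to $\ell^2([1,n])$. With
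$H(\sK)=\frac\ii2\sum_{x,y}\sK(x,y)b_xa_y$, the Hamiltonian of $[1,n]$ is $H_n=H(\sB_n)$. The
generator $\delta$ of $\tau_R$ satisfies
\begin{equation}
\delta(a(f))=-b(\sB f),\qquad\delta(b(f))=a(\sB^Tf).
\label{eom}
\end{equation}

Let $\sK=\sum_k\kappa_kv_kw_k^T$ be the singular value decomposition of a real $n\times n$
matrix. The state $\rho\propto\e^{-H(\sK)}$ has the density matrix
$2^{-n}\prod_k(\one-\ii\tanh(\kappa_k/2)b(v_k)a(w_k))$. It vanishes on odd monomials in the
$a_x,b_x$ and obeys Wick's rule with
\[
\rho(a_xa_y)=\rho(b_xb_y)=\delta_{xy},\qquad\rho(\ii b_xa_y)=-\sM(x,y),\qquad
\sM=\sum_k\tanh(\kappa_k/2)v_kw_k^T.
\]
Every real $\sM$ with $\|\sM\|<1$ arises in this way. The modular group of $\rho$ rotates the
pair $a(w_k),b(v_k)$ with frequency $\kappa_k$, so the associated map $E^\epsilon$ multiplies
$a(w_k)$ by $f_\epsilon(\kappa_k)$.

Set $\varphi_\beta(y)=y^{-1/2}\tanh(\beta y^{1/2}/2)$. In the Gibbs scheme,
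$\sM_n=\varphi_\beta(\sB_n\sB_n^T)\sB_n$. Letting $n\to\infty$, the unique KMS state $\omega_R$
obeys Wick's rule with $\sM=\varphi_\beta(\sB\sB^T)\sB$, of norm at most $\tanh\beta$. In the
restriction scheme, $\sM_n$ is the compression of $\sM$. Since $\sB$ maps $\ell^2([1,n])$ into
itself, this is the compression of $\varphi_\beta(\sB\sB^T)$ multiplied by $\sB_n$. The
triangular matrix $\sB_n$ is invertible, and $\varphi_\beta\ge\frac12\tanh\beta$ on $[0,4]$. So in
both schemes $\kappa_k\ge2\tanh(\kappa_k/2)\ge\tanh\beta/\|\sB_n^{-1}\|$, and
\begin{equation}
\|E_n^\epsilon(a(f))\|\le f_\epsilon\left(\tanh\beta/\|\sB_n^{-1}\|\right)\|f\|
\label{gap}
\end{equation}
for all $\epsilon\ge0$ and real $f\in\ell^2([1,n])$.

\subsection{Failure of the TDL}

We assume the existence of an edge mode.

\begin{quote}{\bf (EM)} There is a positive unit vector $u\in\ell^2(\nn)$ with
$u(x+1)=h_xu(x)$ for all $x$.
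\end{quote}

This holds for the homogeneous chain $h_x=h<1$. By~\eqref{eom}, the self-adjoint unitary
$Z=a(u)$ is a constant of motion. Let $Z_n=a(u_n)$, where $u_n$ is the normalized restriction
of $u$ to $[1,n]$. Consider the states and the coupling
\[
\nu=\omega^{\one+Z},\qquad\nu_n=\omega_n^{\one+Z_n},\qquad
V=V_n=\sigma_0^{(1)}\left(\sigma_1^{(1)}+\sigma_1^{(3)}\right).
\]
By Proposition~\ref{prop-states}(1), $(\nu_n)$ approximates $\nu$.

\begin{theorem}\label{thm-ising}
Let $\beta>0$ and $0\le\epsilon_n\to0$, and consider either the restriction scheme or the
Gibbs scheme.
\ben
\item Under {\rm (EM)}, $Q_{\nu,t}\ne Q_{\omega,t}$ for all sufficiently small $t\ne0$.
\item Under {\rm (EM)}, $Q^{\epsilon_n}_{\nu_n,t}\to Q_{\omega,t}$ for all $t$, along any
subsequence on which
\begin{equation}
\epsilon_n^2\sum_{x=1}^nu(x+1)^{-2}\to0.
\label{fine}
\end{equation}
In particular, for projective measurements and small $t\ne0$ the TDL exists and is not
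given by~\eqref{modular}.
\item If $\liminf_nn\epsilon_n=0$, there are fields $h_x\in[\e^{-1/2},1]$ such that {\rm (EM)}
holds and~\eqref{fine} holds along a subsequence. Thus the condition
$\liminf_n\epsilon_nL_n>0$ of Theorem~\ref{thm-res} cannot be weakened.
\een
\end{theorem}

\begin{proof}
{\bf (1)} Since $Z\in\fM_\omega$, we have $\omega(ZA)=\omega(AZ)$ for all $A$. Hence
$\nu=\omega+\chi$, where $\chi=\omega(Z\,\cdot\,)$ is $\varsigma$-invariant and $\chi(\one)=0$. The
characteristic functions of $Q_{\nu,t}$ and $Q_{\omega,t}$ differ by $\chi(C_t(\theta))$.
By~\eqref{small}, it suffices to show that $\chi(V\varsigma^\theta(V))$ is not constant in
$\theta$, which follows if $\chi(V\delta(V))\ne0$. We have $V=\sigma_0^{(1)}(a_1+\ii b_1a_1)$, and
\eqref{eom} gives
\[
V\delta(V)=(a_1+\ii b_1a_1)(-h_1b_1+\ii a_1a_2)=\ii(a_2+h_1a_1)+\text{even monomials}.
\]
The functional $\chi$ vanishes on even monomials and $\chi(a_x)=u(x)$. Therefore
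$\chi(V\delta(V))=2\ii h_1u(1)\ne0$.

{\bf (2)} Since $Z_n\sto Z$ and $\mu_Z$ is the unit mass at $0$, Lemmas~\ref{lem-calc}(1)
and~\ref{lem-fisher}(2) give $q_n(Z_n)\to0$. Let $p_n=(\one+Z_n)/2$. Then $\omega_n(p_n)=\frac12$
and, for $Y\in\cO_n$,
\[
|\nu_n(Y)-\omega_n(Y)-\omega_n(Z_nY)|=|\omega_n([p_nY,Z_n])|\le2q_n(Z_n)\|Y\|.
\]
Take $Y=E_n^{\epsilon_n}\circ\varsigma_n^{-\theta/2}(C_{n,t}(\theta))$, as in~\eqref{char}. Then
$\omega_n(Y)=\omega_n(C_{n,t}(\theta))\to\omega(C_t(\theta))$, which is the characteristic function
of $Q_{\omega,t}$. By self-adjointness of $E_n^{\epsilon_n}$ we have
$|\omega_n(Z_nY)|\le\|E_n^{\epsilon_n}(Z_n)\|$. Finally,
\[
(\sB_n^{-1}g)(x)=u(x)\sum_{y=x}^n\frac{g(y)}{u(y+1)},\qquad\text{so that}\qquad
\|\sB_n^{-1}\|^2\le\sum_{y=1}^nu(y+1)^{-2}.
\]
By~\eqref{gap} and~\eqref{fine}, $\|E_n^{\epsilon_n}(Z_n)\|\to0$ along the subsequence.

{\bf (3)} Choose $n_1<n_2<\cdots$ with $n_k\epsilon_{n_k}\le2^{-k}$, and define $w>0$ by
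\[
w(x)^2=\sum_{k\ge1}2^{-k}n_k^{-1}\e^{-x/n_k}.
\]
Then $\|w\|\le1$. Set $u=w/\|w\|$ and $h_x=u(x+1)/u(x)\in[\e^{-1/2},1]$. For $x\le n_k$ we have
$u(x+1)^2\ge2^{-k}\e^{-2}/n_k$. So for $n=n_k$ the expression in~\eqref{fine} is at most
$\e^22^kn_k^2\epsilon_{n_k}^2\le\e^22^{-k}$.
\end{proof}

\subsection{Remarks}
\label{sec-rem2}

\noindent{\bf 1. On the hypotheses of~\cite[Theorem~3.3]{TDL}.} In Theorem~\ref{thm-ising} one has
$\nu\le2\omega$. In the restriction scheme $\|\nu_n-\nu|_{\cO_n}\|\to0$, so $\nu_n$ may be replaced
by $\nu|_{\cO_n}$. For small $\beta$ the homogeneous chain therefore satisfies every hypothesis
of~\cite[Theorem~3.3]{TDL} except ergodicity, and violates its conclusion. The chains used
for the optimality statement in Theorem~\ref{thm-ising}(3) are not translation invariant.

\medskip\noindent{\bf 2. On contiguity.} Remark~1 in~\cite[Section~3.4]{TDL} only asks that
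$\nu_n\to\nu$ weakly. This is not enough in the Gibbs scheme, even if $\nu_n=\omega|_{\cO_n}$.

\begin{proposition}
There are an OQ2S satisfying {\rm (SE)} and {\rm (FR)} and an admissible Gibbs scheme such
that $Q^0_{\omega|_{\cO_n},t}$ does not converge to $Q_{\omega,t}$ for small $t\ne0$.
\end{proposition}

\begin{proof}
Let $\Phi$, $\sB$ and $H_n$ refer to the chain with $h_x=1$. The reservoir consists of two
copies of $\nn$, and the second carries $\Phi$. For $X$ in the first copy, assign $2\Phi(X)$ to
the set $X$ and $-\Phi(X)$ to the set $X\cup\{x'\}$, where $x'$ is the site $\max X$ of the second
copy. The infinite volume dynamics is that of two independent chains. Couple the first one to
$S=\{0\}$ by $V=\sigma_0^{(1)}\sigma_1^{(1)}$. The second then does not affect the laws, and we
drop it from the notation. In a volume made of $S$, the first $n$ sites of the first chain and
the first $\ell\le n$ sites of the second, the first chain has the Hamiltonian $2H_n-H_\ell$.
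Let $E_{\ell,n}$ be the corresponding time average. For fixed $\ell$, these are the local
Hamiltonians of the chain with matrix $\sB^{(\ell)}=2\sB-\sB_\ell$.

The chains $\sB$ and $\sB^{(\ell)}$ are ergodic at all temperatures. Indeed, in the basis
$a_1,b_1,a_2,\ldots$ the generator~\eqref{eom} is $\ii$ times a Hermitian tridiagonal matrix
with zero diagonal. Its off-diagonal entries are non-zero, and their moduli are eventually
equal to their maximum $c$. Its spectrum lies in $[-2c,2c]$, where the eigenvalue equation has
no non-zero square summable solution. By Wiener's theorem the two-point time correlations
vanish in quadratic mean, and Wick's rule gives ergodicity. As in the proof of
Theorem~\ref{thm-erg}(1), the product of the two chains is ergodic too.

Let $\rho^{(\ell)}$ and $\rho$ be the products of the tracial state of $\cO_S$ with the KMS
states of $\sB^{(\ell)}$ and $\sB$ at inverse temperature $\beta/2$. The modular generators of
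$\omega$ and $\rho^{(\ell)}$ differ by an inner derivation and the KMS states are unique, so
$\omega$ is $\rho^{(\ell)}$-normal~\cite[Theorem~5.4.4]{BR}. The Gibbs state of $H_n$ at $\beta$
has relative entropy at most $\beta\|H_\ell\|$ with respect to the Gibbs state of $2H_n-H_\ell$ at
$\beta/2$. By~\eqref{entropy} and Proposition~\ref{prop-adm}(3), the restrictions of $\omega$ are
contiguous to the latter states. Relation~\eqref{deco}, with reference state $\rho^{(\ell)}$,
gives $\lim_n\omega(E_{\ell,n}(A))=\rho^{(\ell)}(A)$ for local $A$.

As $n\ge\ell\to\infty$, the operators $\sB^{(\ell)}$ and $2\sB_n-\sB_\ell$ converge strongly to
$\sB$, and so do their transposes to $\sB^T$. By Wick's rule, $\rho^{(\ell)}\to\rho$ and the Gibbs
states of $2H_n-H_\ell$ at $\beta$ converge to $\omega_R$. Let $n=n(\ell)$ increase so fast that
$\omega\circ E_{\ell,n}\to\rho$ on local observables. This Gibbs scheme is admissible. Its
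cocycles converge in norm, by~\eqref{dyson}, \eqref{cocycle} and the proof of
Proposition~\ref{prop-adm}(2). So the characteristic functions converge to $\rho(C_t(\theta))$,
whereas~\eqref{modular} gives $\omega(C_t(\theta))$. Now $V\delta(V)=b_1a_1$, and
$\omega(\ii b_1a_1)=-\varphi_\beta(\sB\sB^T)(1,1)$ is strictly monotone in $\beta$. Hence the
invariant functional $\chi=\rho-\omega$ satisfies $\chi(V\delta(V))\ne0$, and~\eqref{small}
concludes the proof.
\end{proof}

\end{document}
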